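# Poles of meromorphically isothermic surfaces: Loewner's bound, complete monodromy, and smooth Darboux transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs studied Darboux and Calapso transforms of isothermic surfaces at simple and double poles of the polarization. He excluded higher poles by appeal to Loewner's conjecture, which has since been disproved for smooth surfaces. We prove that higher poles occur only on pieces of round spheres. At a double pole we determine the monodromy for every real spectral parameter, including the negative range that Fuchs left open. For every nonzero parameter, some Darboux transform extends through the double pole as a smooth immersion. Finally, every subset of the candidate resonance values occurs as the set of actual resonances, and the full set characterizes surfaces of revolution.

## 1. Introduction

### Setting

Let $D\subset\mathbb C$ be a disc about $0$. Write $z=re^{i\phi}$ and $D^\times=D\setminus\{0\}$. We shrink $D$ when convenient.

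View $S^n$, $n\ge3$, as the projective light cone of $\mathbb R^{n+1,1}$. Let $f:D\to S^n$ be a $C^\infty$ conformal immersion, and let $F$ be its future-pointing lift with $\langle F_z,F_{\bar z}\rangle=\frac12$. The equation
$$F_{zz}+\tfrac c2F=\kappa$$
defines the Schwarzian $c$ and the normal-valued Hopf differential $\kappa$ (see §2).

Let $Q=q\,dz^2$ be meromorphic, with a pole of order $\nu\ge1$ at $0$ and no other zeros or poles. The pair $(f,Q)$ is *meromorphically isothermic* if $\kappa/q$ is real on $D^\times$. We assume this throughout. Put
$$\omega=2\operatorname{Re}(q\,F\wedge F_{\bar z}\,dz),\qquad (v\wedge w)x=\langle v,x\rangle w-\langle w,x\rangle v .$$
The connections $d+\lambda\omega$, $\lambda\in\mathbb R\setminus\{0\}$, are flat on $D^\times$ [F, Lemma 2.3].

Let $\mathcal P_\lambda\cong\mathbb R^{n+1,1}$ be the space of parallel sections on the universal cover of $D^\times$. Continuation once around $0$ gives the *monodromy* $M_\lambda\in O(\mathcal P_\lambda)$, which we also view as a Möbius transformation.

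The *$\lambda$-Darboux transforms* $\hat f$ are the null lines of $\mathcal P_\lambda$. The *$\lambda$-Calapso transform* sends $z$ to the null line $\{X\in\mathcal P_\lambda: X(z)\in\mathbb RF(z)\}$. A transform is *closed* if it descends to $D^\times$. The usual requirement $\hat f\ne f$ holds on a punctured neighbourhood of $0$ for all closed Darboux transforms below.

### Previous results

To my knowledge, the best general results are those of Fuchs [F], which build on his work on curves [F2]. For $\nu=1$, and for $Q=dz^2/z^2$ with $\lambda\neq\frac12$, he describes the limiting behaviour of the transforms in sectors of bounded angle. He determines $M_\lambda$ for $\nu=1$, and for $Q=dz^2/z^2$ with $0<\lambda\ne\frac12$. His paper leaves the following points unresolved.

1. Poles of order $\ge3$ are excluded by the local Carathéodory (Loewner) conjecture. That conjecture is false for $C^\infty$ surfaces. Alpöge announced counterexamples in August 2026, crediting J.-P. Smith, and Ando and Umehara [AU] give a simpler construction. The normalization $Q=dz^2/z^2$ also presupposes that the leading coefficient of $q$ is real.
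2. For $\lambda<0$, only the eigenvalues of $M_\lambda$ and one fixed point are found. Which other transforms close is left open [F, Prop. 3.8 and §5.1.2].
3. The case $\lambda=\frac12$ is not proved.
4. Differentiability of Darboux transforms at the pole is not addressed.

Some special cases are known. For totally umbilic $f$, the problem reduces to the classical ODE for ends of CMC-1 surfaces in hyperbolic space [UY, HMN], whose smooth ends were studied by Bohle and Peters [BP]. *Resonance points*, meaning parameters with trivial monodromy, are known for surfaces of revolution [CLO1] and for covers of certain finite-type curves [CLO2].

### New results

**Theorem A.** *Let $q=q_0z^{-\nu}(1+O(z))$. If $\nu\ge3$, or if $\nu=2$ and $q_0\notin\mathbb R$, then $f$ maps a neighbourhood of $0$ into a round 2-sphere.*

*Consequently the Loewner and Carathéodory conjectures hold for $C^\infty$ meromorphically isothermic surfaces in $\mathbb R^3$: isolated umbilics have index at most $1$, and an immersed sphere has at least two umbilics.*

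Ellipsoids show that $\nu=1$ and $\nu=2$ both occur. Apart from the spherical germs in Theorem A, which we do not consider further, $q_0$ is real at a double pole. Rescaling $Q$ only rescales $\lambda$, so we normalize $q_0=1$. Put
$$\mu=\sqrt{1-2\lambda}\in[0,\infty)\cup i(0,\infty),\qquad \lambda_m=\tfrac12(1-m^2)\quad(m=2,3,\dots).$$

For a smooth function $u$, write $u(z,0)$ for the formal series $\sum_j\partial_z^ju(0)z^j/j!$. Fix $m$ and expand
$$\tfrac12z^2\big(c(z,0)+\lambda_mq\big)=\sum_{j\ge0}p_jz^j.$$
Define
$$b_0=1,\qquad j(m-j)\,b_j=\sum_{k=1}^jp_kb_{j-k}\quad(0<j<m),\qquad \Delta_m=\sum_{k=1}^mp_kb_{m-k}.\tag{1}$$
By Frobenius' method, $\Delta_m=0$ exactly when the formal equation $\eta''+\frac12(c(z,0)+\lambda_mq)\eta=0$ has no logarithmic solution.

There is an *adapted* coordinate with $Q=dz^2/z^2$ [F, §5]. In it, $p_1=0$ and the $p_j$ with $j\ge2$ do not depend on $m$. For example, $\Delta_2=p_2$, $\Delta_3=p_3$ and $\Delta_4=p_4+p_2^2/4$.

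**Theorem B.** *At a double pole, $M_\lambda$ is conjugate to the Möbius transformation in the following table.*

| parameter | $M_\lambda$ | closed Darboux transforms |
|---|---|---|
| $\lambda>\frac12$ | dilation by $e^{2\pi\sqrt{2\lambda-1}}$ | two |
| $\lambda=\frac12$ | nontrivial translation | one |
| $\lambda<\frac12$, $\mu\notin\mathbb Z$ | rotation by $2\pi\mu$ about an $(n-2)$-sphere | an $(n-2)$-sphere of them |
| $\lambda=\lambda_m$, $\Delta_m=0$ | identity | all |
| $\lambda=\lambda_m$, $\Delta_m\ne0$ | nontrivial translation | one |

*The Calapso transform descends to the $j$-fold cover of $D^\times$ if and only if $M_\lambda^j=\mathrm{id}$.*

The first row, and the range $0<\lambda<\frac12$ of the third, are due to Fuchs. The rest settles the cases he left open. In particular, the screw motions that he could not exclude never occur.

**Theorem C.**

(a) *At a double pole, for every $\lambda\ne0$, some closed $\lambda$-Darboux transform extends to a $C^\infty$ conformal immersion with*
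$$\hat f(0)=f(0),\qquad \hat f_z(0)=\tfrac{\mu-1}{\mu+1}f_z(0).$$
*Thus $(\hat f,Q)$ is again meromorphically isothermic. Every closed Darboux transform extends to a $C^1$ immersion tangent to $f$ at $0$. If $\mu\notin\mathbb Z$, exactly two of them are $C^\infty$.*

(b) *At a double pole with $\lambda\le\frac12$, every Darboux transform tends to $f(0)$ as $r\to0$, and the Calapso transform converges. The convergence is uniform on sectors of bounded angle. Unless $\lambda=\lambda_m$ with $\Delta_m\ne0$, it is uniform on the whole universal cover.*

(c) *At a simple pole, the unique closed $\lambda$-Darboux transform extends to a $C^\infty$ map with a simple branch point at $0$.*

**Theorem D.** *At a double pole let $\Sigma(f,Q)=\{m\ge2: M_{\lambda_m}=\mathrm{id}\}$.*

(a) *$\Sigma(f,Q)=\{2,3,\dots\}$ if and only if, in an adapted coordinate, $f(e^{it}z)=\mathcal R_tf(z)$, where $\mathcal R_t$ is the group of rotations about an $(n-2)$-sphere. That is, $f$ is Möbius equivalent near $0$ to a surface of revolution.*

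(b) *Every subset of $\{2,3,\dots\}$ equals $\Sigma(f,Q)$ for some real-analytic $f$ in $\mathbb R^3$ with an isolated umbilic at the pole.*

The "if" direction of D(a) is the known resonance of surfaces of revolution. The converse is new.

## 2. Structure equations

We recall the equations of [BPP]. Let $V$ be the real bundle whose complexification is spanned by $F,F_z,F_{\bar z},F_{z\bar z}$. Let $F^*\in V$ be the null vector orthogonal to $dF$ with $\langle F,F^*\rangle=-1$. The Hopf differential $\kappa$ takes values in $V^\perp\otimes\mathbb C$.

The curvature of $V^\perp$ is a multiple of $\kappa\wedge\bar\kappa$, which vanishes because $\kappa/q$ is real. Choose a parallel orthonormal frame $\xi_1,\dots,\xi_{n-2}$ of $V^\perp$ on $D$. Derivatives of $\kappa$ are taken componentwise in this frame. Then
$$\begin{aligned}
F_{zz}&=-\tfrac c2F+\kappa, & F_{z\bar z}&=-|\kappa|^2F+\tfrac12F^*,\\
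F^*_z&=-2|\kappa|^2F_z-cF_{\bar z}+2\kappa_{\bar z}, & (\xi_j)_z&=2\langle\xi_j,\kappa_{\bar z}\rangle F-2\langle\xi_j,\kappa\rangle F_{\bar z}.
\end{aligned}\tag{2}$$
The Gauss and Codazzi equations are
$$\tfrac12c_{\bar z}=3\langle\bar\kappa_z,\kappa\rangle+\langle\bar\kappa,\kappa_z\rangle,\qquad \operatorname{Im}\big(\kappa_{\bar z\bar z}+\tfrac12\bar c\,\kappa\big)=0.\tag{3}$$

A smooth function is *flat* if its Taylor series at $0$ vanishes.

**Lemma 1.** *The function $\kappa/\bar z^{\nu}$ is smooth on $D$. In particular, $0$ is an umbilic.*

*Proof.* Let $u=1/(z^\nu q)$, a holomorphic unit. Reality of $\kappa/q$ gives $z^\nu u\kappa=\bar z^\nu\bar u\bar\kappa$. So the Taylor series of $\kappa$ is divisible by $\bar z^\nu$. By Borel's lemma, $\kappa$ is $\bar z^\nu$ times a smooth function, plus a flat function. A flat function divided by $\bar z^\nu$ is smooth. ∎

## 3. Proof of Theorem A

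We first exclude a leading Taylor term and then prove unique continuation. Cheng [C] uses the same two-step scheme for umbilics of Weingarten surfaces. Here the continuation runs along the characteristics of a hyperbolic equation.

Fix a timelike vector $v_0$ and any $v\in V(0)^\perp$. Put $h=\langle F,v\rangle/\langle F,v_0\rangle$. Since $\kappa(0)=0$, we have $h=O(r^3)$. With $w=2\langle F_z,v_0\rangle/\langle F,v_0\rangle$, equation (2) gives
$$h_{zz}+wh_z=\langle\kappa,v-hv_0\rangle/\langle F,v_0\rangle.$$
Hence
$$(h_{zz}+wh_z)/q\ \text{ is real on }D^\times.\tag{4}$$
We show that $h=0$ near $0$. Since $v$ is arbitrary, $F$ then takes values in $V(0)$, which represents a 2-sphere.

**Step 1: $h$ is flat.** Suppose not, and let $H=\sum_jh_jz^j\bar z^{d-j}$ be its leading term, with $d\ge3$. Let $J$ be the largest index with $h_J\ne0$. Since $H$ is real, the smallest such index is $d-J$, so $J\ge2$. By (4), the polynomial
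$$q_0^{-1}z^\nu H_{zz}=q_0^{-1}\sum_j j(j-1)h_j\,z^{j+\nu-2}\bar z^{d-j}$$
is real.

Its highest angular frequency is $\Lambda=2J-d+\nu-2$, so the frequency $-\Lambda$ must also occur. But all its frequencies are at least $d-2J+\nu-2=-\Lambda+2(\nu-2)$. Thus $\nu\le2$.

If $\nu=2$, comparing the frequencies $\pm\Lambda$ gives
$$J(J-1)\,h_J/q_0=(d-J)(d-J-1)\,h_J/\bar q_0 .$$
So $\bar q_0/q_0$ is a nonnegative real number, and $q_0$ is real. This contradicts the hypothesis.

**Step 2: both families of characteristics run into $0$.** Call a curve *characteristic* if $q\dot z^2$ is real along it. Two orthogonal characteristics pass through each point of $D^\times$. Parametrize either one by $\dot z=-ze^{i\psi(t)}$, oriented so that $|\psi(0)|\le\pi/2$. Since $\arg(z^2q)+2\psi$ is constant,
$$\dot r=-r\cos\psi,\qquad 2\dot\psi=-(\nu-2)\sin\psi+O(r).$$
Assume $r(0)\le r_0$, with $r_0$ small.

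If $\nu\ge3$, then $\frac d{dt}|\psi|\le-\frac14$ whenever $\frac\pi4\le|\psi|\le\frac\pi2$ and $r\le r_0$. So $r$ never increases, and $|\psi(t)|\le\max(\frac\pi4,\frac\pi2-\frac t4)$.

If $\nu=2$ and $q_0\notin\mathbb R$, then $2\psi+\arg q_0+O(r)\in\pi\mathbb Z$. So $\cos\psi$ stays positive and bounded away from zero.

In both cases the curve exists for all $t\ge0$, and $\cos\psi(t)\ge\delta\min(t,1)$ with $\delta>0$ independent of the curve. Hence
$$r(t)\le r(0)e^{-\sigma(t)},\qquad \sigma(t)=\delta\int_0^t\min(s,1)\,ds .$$

**Step 3: contraction.** Along a characteristic put $\tau=\dot z/r$ and $u=\operatorname{Im}(\tau h_z)$. Since $h_{z\bar z}$ and $\tau^2q$ are real, (4) gives
$$\dot u=\operatorname{Im}(\dot\tau h_z+r\tau^2h_{zz})=\operatorname{Im}\big((\dot\tau-r\tau^2w)h_z\big).$$
Thus $|\dot u|\le C|h_z|$, with $C$ independent of the curve. Also $u\to0$ as $t\to\infty$.

By Step 1, $K_L=\sup_{0<r\le r_0}r^{-L}|h_z|$ is finite for every $L>0$. Integrating,
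$$|u(0)|\le C\varepsilon_LK_L\,r(0)^L,\qquad \varepsilon_L=\int_0^\infty e^{-L\sigma(t)}dt .$$
The two characteristics through a point have directions $\tau$ and $\pm i\tau$. Since $|h_z|\le|\operatorname{Im}(\tau h_z)|+|\operatorname{Im}(i\tau h_z)|$, we obtain $K_L\le2C\varepsilon_LK_L$. As $\varepsilon_L\to0$ for $L\to\infty$, this gives $K_L=0$ for large $L$. So $h=0$ for $r\le r_0$.

**The consequences.** In $\mathbb R^3$, the index of an isolated umbilic is $-\frac12$ times the winding number of $\kappa$. This equals $-\frac12\operatorname{ord}Q$, which is at most $1$ by the first part.

On $S^2$, a nonzero meromorphic quadratic differential has degree $-4$. Either it has a pole of order at least $3$, which gives an open set of umbilics, or it has at least two poles, which are umbilics by Lemma 1. ∎

## 4. A smooth normal form

Write $\theta=z\partial_z$, $\bar\theta=\bar z\partial_{\bar z}$ and $\ell=\log z$. Write $(\alpha,\beta)\preceq(\alpha',\beta')$ if $\alpha'-\alpha$ and $\beta'-\beta$ are nonnegative integers.

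The next lemma is a $C^\infty$ version of the classical normal form for logarithmic Pfaffian systems [YT], with $z$ and $\bar z$ as the two variables.

**Lemma 2.** *Let $A,B$ be smooth matrix functions on $D$ with $\theta B-\bar\theta A=[A,B]$. Let $S,S'$ be the semisimple parts of the commuting matrices $A_0=A(0)$ and $B_0=B(0)$, and call their joint eigenvalues exponents. Then the system $\theta Y=AY$, $\bar\theta Y=BY$ has a fundamental solution*
$$P(z)\,\Psi(z),\qquad \Psi=z^S\bar z^{S'}\exp(\ell N+\bar\ell N'),\tag{5}$$
*with the following properties.*

- *$P$ is smooth near $0$, and $P(0)=I$.*
- *$N,N'$ are constant, commuting and nilpotent.*
- *$N-(A_0-S)$ and $N'-(B_0-S')$ map each joint eigenspace of $(S,S')$ into the sum of those with strictly larger exponent.*
- *If $A,B$ preserve a fixed subspace modulo $O(r^3)$, then so does $P$.*

*The monodromy of (5) is $e^{2\pi i(S-S')}e^{2\pi i(N-N')}$.*

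*Proof.* Let $A_{jk},B_{jk}$ be the Taylor coefficients of $z^j\bar z^k$. Call such a coefficient *resonant* if it lies in the joint eigenspace of $(\operatorname{ad}S,\operatorname{ad}S')$ for $(j,k)$.

Let $j+k>0$, and suppose all coefficients of lower degree are resonant. Put $\mathcal L=j-\operatorname{ad}A_0$ and $\mathcal L'=k-\operatorname{ad}B_0$. Integrability shows that $\mathcal LB_{jk}-\mathcal L'A_{jk}$ is resonant. On each other joint eigenspace, one of the commuting operators $\mathcal L,\mathcal L'$ is invertible. So there is a matrix $P_{jk}$ such that $\mathcal LP_{jk}$ and $\mathcal L'P_{jk}$ are the nonresonant parts of $A_{jk}$ and $B_{jk}$. The gauge $I+P_{jk}z^j\bar z^k$ removes these parts.

The matrix $P_{jk}$ is obtained from $A_{jk},B_{jk}$ by applying polynomials in $\operatorname{ad}A_0,\operatorname{ad}B_0$. This gives the assertion about subspaces.

Only finitely many $(j,k)$ admit nonzero resonant coefficients. By induction and Borel's lemma, a smooth gauge $P_1$ therefore turns the system into an integrable polynomial system with resonant coefficients, plus a flat 1-form $\Xi$. The substitution $z^S\bar z^{S'}$ turns the polynomial system into one with constant coefficients $N,N'$. These have the stated triangular form, and they commute by integrability. So $\Psi$ solves the polynomial system. Its monodromy $M$ is as stated, because $e^{2\pi i(S-S')}$ commutes with $N,N'$.

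It remains to remove $\Xi$. Write a fundamental solution of the gauged system as $\Psi W$, so that $dW=\Psi^{-1}\Xi\Psi\,W$. On bounded sectors this coefficient and its derivatives are $O(r^L)$ for every $L$. Hence $W$ has an invertible limit along rays, independent of the ray. Normalize this limit to be $I$. Then $W-I$ and its derivatives are also $O(r^L)$ for every $L$.

Let $W^c$ be the continuation of $W$ around $0$. Then $MW^cM^{-1}$ solves the same equation and has the same limit, so it equals $W$. Thus $P_2=\Psi W\Psi^{-1}$ is single-valued, and $P_2-I$ extends to a flat function. Take $P=P_1P_2$. ∎

## 5. The logarithmic system of the surface

From now on $\nu\le2$, with $q_0=1$ if $\nu=2$. For a complex parallel section $X$, define
$$Y=(Y_0,\dots,Y_4)=\big(\langle X,F\rangle,\ z\langle X,F_z\rangle,\ \bar z\langle X,F_{\bar z}\rangle,\ \tfrac12r^2\langle X,F^*\rangle,\ r^2X^\perp\big)\in\mathbb C^4\oplus\mathbb C^{n-2}.$$
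Put $p=\frac12z^2(c+\lambda q)$. From $X_z=-\lambda q(F\wedge F_{\bar z})X$ and (2) we get
$$\begin{aligned}
\theta Y_0&=Y_1,\\
\theta Y_1&=Y_1-pY_0+z\langle\kappa/\bar z,Y_4\rangle,\\
\theta Y_2&=Y_3-r^2|\kappa|^2Y_0,\\
\theta Y_3&=Y_3-pY_2-r^2|\kappa|^2Y_1+z\langle\kappa_{\bar z},Y_4\rangle,\\
\theta Y_4&=Y_4+2z^2\bar z\,\kappa_{\bar z}Y_0-2z^2\kappa Y_2 .
\end{aligned}\tag{6}$$
The equations for $\bar\theta Y$ follow by conjugating the coefficients and exchanging $Y_1$ and $Y_2$.

By Lemma 1, the coefficient matrices $A,B$ are smooth at $0$. Moreover, $A-A_0$ is divisible by $z$, $B-B_0$ is divisible by $\bar z$, and both $A$ and $B$ preserve $\mathbb C^4$ modulo $O(r^3)$. The system is integrable because $d+\lambda\omega$ is flat. So Lemma 2 applies. Let $X_e$ be the section with $Y=P\Psi e$.

Identify $\mathbb C^4$ with $\mathbb C^2\otimes\mathbb C^2$ by $u\otimes v=(u_0v_0,u_1v_0,u_0v_1,u_1v_1)$. Then
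$$A_0=(R\otimes I)\oplus I,\qquad B_0=(I\otimes R)\oplus I,\qquad R=\begin{pmatrix}0&1\\-p(0)&1\end{pmatrix}.$$
The eigenvalues of $R$ are $s_\pm=(1\pm\mu)/2$, where at a simple pole we set $\mu=1$. The eigenvectors are $u_\pm=(1,s_\pm)$. For signs $\epsilon,\epsilon'$, the vector $e_{\epsilon\epsilon'}=u_\epsilon\otimes\bar u_{\epsilon'}$ has exponent $(s_\epsilon,\bar s_{\epsilon'})$. The normal summand $\mathbb C^{n-2}$ has exponent $(1,1)$. Write $X_+=X_{e_{++}}$ and $X_-=X_{e_{--}}$.

Let $\Omega$ be the bilinear form on $\mathbb C^4$ with $\Omega(u\otimes v,u'\otimes v')=-2\det(u,u')\det(v,v')$. Expanding in the moving frame gives
$$\langle X,X'\rangle=r^{-2}\,\Omega(Y,Y')+r^{-4}\langle Y_4,Y_4'\rangle .\tag{7}$$
Where $Y_3\neq0$, the multiple $X^\flat$ of $X$ with $\langle X^\flat,F^*\rangle=-1$ is
$$X^\flat=-\frac{r^2X}{2Y_3}=F-z\frac{Y_2}{Y_3}F_z-\bar z\frac{Y_1}{Y_3}F_{\bar z}+\frac{r^2Y_0}{2Y_3}F^*-\frac{Y_4}{2Y_3}.\tag{8}$$

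**Lemma 3.** *Let $(\alpha,\beta)$ be a maximal exponent, and let $e$ be a joint eigenvector of $A_0,B_0$ for it. Then $X_e$ has $Y=z^\alpha\bar z^\beta U$ with $U$ smooth and $U(0)=e$, and it is the only such solution. If $e\in\mathbb C^4$, then $U_4=O(r^3)$.*

*This always applies to $X_+$, which is real and null.*

*Proof.* By maximality $Ne=N'e=0$, so we can take $U=Pe$.

For uniqueness, suppose $U(0)=0$. A nonzero Taylor coefficient of $U$ of lowest degree would be a joint eigenvector with a larger exponent. So $U$ is flat. By (5), a nonzero solution is bounded below by a power of $r$ along rays. Hence $U=0$.

The exponent $(s_+,\bar s_+)$ is maximal, because $\operatorname{Re}s_+\ge\frac12\ge\operatorname{Re}s_-$. Uniqueness gives $\overline{X_+}=X_+$. By (7), along a ray the constant $\langle X_+,X_+\rangle$ is $O(|\Omega(U,U)|+r^4)$. This tends to $0$, since $\Omega(e_{++},e_{++})=0$. ∎

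**Asymptotics for $\nu=2$ and $\mu>0$.** Here $\mu\neq1$, so $s_-\ne0$. For $X=X_e$, let $a(X)$ be the coefficient of $e_{--}$ in $e$. Fix $0<\varepsilon<\min(\mu,1)$.

The $\mathbb C^4$-part of $r^{\mu-1}\Psi e$ is $a(X)e_{--}+O(r^\mu|\ell|^2)$, and its normal part is $O(r^{1+\mu}|\ell|)$. Since $P$ preserves $\mathbb C^4$ modulo $O(r^3)$, on bounded sectors we have
$$r^{\mu-1}(Y_0,\dots,Y_3)=a(X)e_{--}+O(r^\varepsilon),\qquad r^{\mu-1}Y_4=O(r^{1+\varepsilon}).\tag{9}$$
The error terms keep these bounds after applying $\theta$ or $\bar\theta$. Letting $r\to0$ in (7) gives
$$\langle X,X_+\rangle=-2\mu^2a(X).\tag{10}$$
Orthogonal real null vectors are proportional. So every real null $X\notin\mathbb RX_+$ has $a(X)\ne0$.

## 6. Proof of Theorem B

Write $M=M_\lambda$. A unipotent Lorentz transformation fixing $X_+$ is a Euclidean motion of $S^n\setminus\{[X_+]\}$ with trivial linear part. So it is a translation.

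### The case $\mu\notin\mathbb Z$

Distinct exponents are incomparable and $A_0,B_0$ are semisimple. Hence $N=N'=0$ and $M=e^{2\pi i(S-S')}$.

If $\mu$ is imaginary, $M$ multiplies $e_{++}$ and $e_{--}$ by $e^{\pm2\pi i\mu}$ and fixes the other basis vectors. This is the stated dilation.

If $\mu$ is real, $M$ multiplies $e_{+-}$ and $e_{-+}$ by $e^{\pm2\pi i\mu}$ and fixes the others. Its $n$-dimensional fixed space is Lorentzian by (10). This is the stated rotation.

### The case $\mu=0$

The exponents $(\frac12,\frac12)$ and $(1,1)$ are incomparable. With $R_0=R-\frac12I\ne0$, we have $N=(R_0\otimes I)\oplus0$ and $N'=(I\otimes R_0)\oplus0$. Since $S=S'$ and $N\ne N'$, the monodromy is a nontrivial translation.

### The case $\mu=m\ge2$

Now $M=e^{2\pi i(N-N')}$ is unipotent and fixes $X_+$. Put $d=(m+1)/2$. Relative to $(s_-,s_-)$, the exponents are
$$e_{--}:(0,0),\quad e_{+-}:(m,0),\quad e_{-+}:(0,m),\quad \mathbb C^{n-2}:(d,d),\quad e_{++}:(m,m).$$
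The three middle exponents are pairwise incomparable. Let $\pi_{+-},\pi_{-+},\pi_\perp$ be the corresponding projections.

Replace $P$ by its Taylor series in $P\Psi e_{--}$. This gives a formal solution
$$r^{2s_-}\sum_{j,k\ge0}Y^{jk}z^j\bar z^k,\qquad Y^{00}=e_{--},$$
whose coefficients are polynomials in $\ell,\bar\ell$. The coefficient $Y^{jk}$ is constant unless $(j,k)$ dominates a middle exponent. At an integral middle exponent, with projection $\pi$, it equals
$$\text{const}+\ell\,\pi Ne_{--}+\bar\ell\,\pi N'e_{--}.$$
The system reads
$$\begin{aligned}
(s_-+j+\partial_\ell-A_0)Y^{jk}&=T_{jk}:=\sum_{(j',k')\ne(0,0)}A_{j'k'}Y^{j-j',k-k'},\\
(s_-+k+\partial_{\bar\ell}-B_0)Y^{jk}&=T'_{jk}:=\sum_{(j',k')\ne(0,0)}B_{j'k'}Y^{j-j',k-k'}.
\end{aligned}\tag{11}$$

*Tangential components.* Since $B-B_0$ is divisible by $\bar z$, we have $T'_{m0}=0$. Applying $\pi_{+-}$ to the second equation gives $\pi_{+-}N'e_{--}=0$.

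Write $\pi_{+-}Ne_{--}=\delta e_{+-}$. By Lemma 1, $\kappa/\bar z$ is divisible by $\bar z$. So the first two rows of (6) show that $\eta=z^{s_-}\sum_jY_0^{j0}z^j$ satisfies
$$\theta(\theta-1)\eta+p(z,0)\eta=0 .$$
We have $\theta(\theta-1)+p_0=(\theta-s_-)(\theta-s_+)$. Comparing coefficients therefore gives $Y_0^{j0}=b_j$ for $j<m$. Since $Y_0^{m0}=\text{const}+\delta\ell$, the coefficient of $z^{s_+}$ gives $m\delta+\Delta_m=0$.

Exchanging $z$ and $\bar z$ gives $\pi_{-+}Ne_{--}=0$ and $\pi_{-+}N'e_{--}=\bar\delta e_{-+}$.

*Normal component.* We claim that $\pi_\perp(N-N')e_{--}=0$. If $m$ is even, this holds because $d\notin\mathbb Z$.

Let $m$ be odd. Since $s_-+d=1$, (11) gives
$$\pi_\perp Ne_{--}=\pi_\perp T_{dd},\qquad \pi_\perp N'e_{--}=\pi_\perp T'_{dd}.$$
Keep $f$, $Q$ and $d$ fixed, and let $\mu$ vary in a small interval about $m$. For $(0,0)\prec(j,k)\prec(d,d)$, the coefficient $Y^{jk}$ is constant in $\ell,\bar\ell$. For these indices the map
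$$v\mapsto\big((s_-+j-A_0)v,\ (s_-+k-B_0)v\big)$$
is injective throughout the interval, including at $\mu=m$. By induction using (11), these $Y^{jk}$ depend continuously on $\mu$. Hence so do $T_{dd}$ and $T'_{dd}$.

For $\mu\ne m$ there are no logarithms, and (11) gives
$$\pi_\perp T_{dd}=(s_-+d-1)\,\pi_\perp Y^{dd}=\pi_\perp T'_{dd}.$$
Letting $\mu\to m$ in the equality of the outer terms proves the claim.

*Conclusion.* We have shown that
$$(M-I)e_{--}\equiv-\frac{2\pi i}m\big(\Delta_me_{+-}-\bar\Delta_me_{-+}\big)\pmod{\mathbb Ce_{++}}.$$
If $\Delta_m\ne0$, then $M$ is a nontrivial translation.

If $\Delta_m=0$, then $Z=\operatorname{Re}X_-$ satisfies $MZ=Z+tX_+$ for some $t\in\mathbb R$. By (10), $\langle Z,X_+\rangle\ne0$, so $\langle MZ,MZ\rangle=\langle Z,Z\rangle$ forces $t=0$. Thus $M$ fixes a Lorentzian plane pointwise. It is unipotent and orthogonal on the definite complement, so $M=\mathrm{id}$.

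### Closing conditions

By [F, Prop. 2.5], a Darboux transform descends to the $j$-fold cover exactly when $M^j$ fixes it. This gives the last column of the table.

By the same proposition, the Calapso transform descends exactly when $M^j$ fixes its image pointwise. This is impossible for a nontrivial translation or dilation, because the Calapso transform is an immersion. For a nontrivial rotation, the fixed space is orthogonal to $X_{e_{+-}}$. But
$$\langle F,X_{e_{+-}}\rangle=z^{s_+}\bar z^{s_-}(1+O(r))\ne0,$$
so the image does not lie in the fixed space. ∎

## 7. Proof of Theorem C

**(a)** By Lemma 3 and (8), $X_+^\flat$ is smooth at $0$, and
$$X_+^\flat=F-\frac z{s_+}F_z-\frac{\bar z}{\bar s_+}F_{\bar z}+O(r^2).$$
Its $z$-derivative at $0$ is $(1-1/s_+)F_z(0)=\frac{\mu-1}{\mu+1}F_z(0)$. This is nonzero because $\lambda\neq0$. Also $Y_0\ne0$ near $0$, so $\hat f\ne f$ on a punctured neighbourhood. There $\hat f$ is conformal and isothermic with the same $Q$, by the classical theory [F, §2]. This proves the first assertion.

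Let $\mu\notin\mathbb Z$. Lemma 3 applies also to $X_-$, so $X_-$ is real and $X_-^\flat$ is a smooth immersion at $0$. If $\mu$ is imaginary, $X_-$ is null by the same argument as for $X_+$. If $\mu$ is real, (7) shows that $r^{2\mu+2}\langle X_-,X_-\rangle$ is smooth. Since $r^{2\mu+2}$ is not smooth, $X_-$ is again null.

By Theorem B, this accounts for all closed transforms when $\mu$ is imaginary or zero.

Let $\mu>0$, and let $X\notin\mathbb RX_+$ be real and null. By (8)–(10),
$$X^\flat=F-\frac1{s_-}(zF_z+\bar zF_{\bar z})+O(r^{1+\varepsilon}),\tag{12}$$
and the gradient of the error is $O(r^\varepsilon)$. If the transform is closed, it therefore extends to a $C^1$ immersion with derivative $\frac{\mu+1}{\mu-1}df$ at $0$.

Finally, let $\mu>0$ be non-integral. A closed transform other than $[X_+]$ is spanned by $X=X_-+X_\xi+tX_+$, with $\xi$ in the normal summand. If $\xi=0$, nullity gives $t=0$. If $\xi\ne0$, then by Lemma 3
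$$r^{\mu-1}Y=U^-+r^{1+\mu}U^\xi+t\,r^{2\mu}U^+,$$
with $U^\pm,U^\xi$ smooth, $U_4^\pm=O(r^3)$ and $U_4^\xi(0)=\xi$. Hence
$$\frac{Y_4}{Y_3}-\frac{U_4^-}{U_3^-}=r^{1+\mu}\Big(\frac\xi{s_-^2}+o(1)\Big).$$
A smooth function cannot vanish to a non-integral order. So $Y_4/Y_3$ is not smooth at $0$, and by (8) neither is the transform.

**(b)** Let $\mu>0$. Convergence of the Darboux transforms follows from (12) and the smoothness of $X_+^\flat$. By (9) and (10),
$$r^{\mu-1}\langle X,F\rangle\to-\langle X,X_+\rangle/(2\mu^2)\qquad\text{for all }X\in\mathcal P_\lambda .$$
This says that the Calapso transform tends to $[X_+]$. These limits are uniform on bounded sectors.

If $\mu\notin\mathbb Z$, the exponents are real and there are no logarithms, so (9) is uniform in $\phi\in\mathbb R$. If $M=\mathrm{id}$, all sections are single-valued, and uniformity is automatic.

Let $\mu=0$. Put $v=(0,1)$, so that $R_0v=u_+$ and $e^{\ell R_0}v=v+\ell u_+$. For $X=X_e$, let $a(X)$ now be the coefficient of $v\otimes v$ in $e$, in the tensor basis built from $u_+$ and $v$. Then (5) gives
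$$Y=r|\ell|^2\big(a(X)e_{++}+o(1)\big)$$
uniformly in $\phi\in\mathbb R$. Taking the limit in (7) along a ray gives $\langle X,X_+\rangle=-2a(X)$. As before, the Calapso transform tends to $[X_+]$. A real null $X\notin\mathbb RX_+$ has $a(X)\neq0$, so (8) gives $X^\flat\to F(0)$ uniformly.

**(c)** At a simple pole there is exactly one closed transform [F, §4.2], so it is $[X_+]$. By Lemma 3 and (8), $X_+^\flat$ is smooth. For a real parallel section, $\langle dX,dX\rangle=\lambda^2|q|^2Y_0^2\,|dz|^2$. Therefore the metric induced by $X_+^\flat$ is
$$\tfrac14\lambda^2r^4|q|^2(Y_0/Y_3)^2\,|dz|^2 .$$
Since $Y_0/Y_3\to1$, this is $r^2|dz|^2$ times a positive smooth function. So $0$ is a simple branch point. ∎

## 8. Proof of Theorem D

### (a) Rigidity

Use an adapted coordinate. By (1), $\Delta_m-p_m$ is a polynomial in $p_2,\dots,p_{m-1}$ without constant term. So all $\Delta_m$ vanish if and only if $c(z,0)=0$.

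If $f$ is rotationally symmetric, then $z^2c$ is independent of $\phi$. This forces $c(z,0)=0$.

Conversely, assume $c(z,0)=0$. Put
$$\rho=\log r,\qquad g=z^2\kappa/r,\qquad E=z^2c-4|g|^2 .$$
The vector $g$ is real. By Lemma 1, $g$ and $g_\phi$ are $O(r^3)$. Since $|g|^2=r^2|\kappa|^2$, the function $E$ is smooth and $E(z,0)=0$.

Substituting $\kappa=z^{-3/2}\bar z^{1/2}g$ into (3) gives
$$\bar\theta(z^2c)=4\theta|g|^2,\qquad \operatorname{Im}\big(\bar\theta^2g+\tfrac12\overline{z^2c}\,g\big)=0.$$
Since $2\bar\theta=\partial_\rho+i\partial_\phi$, these equations become
$$\bar\theta E=-8i\langle g,g_\phi\rangle,\qquad \partial_\rho g_\phi=(\operatorname{Im}E)\,g.\tag{13}$$

*$E$ is flat.* Suppose $E=O(r^L)$ for an integer $L\ge0$. Integrating the second equation from $\rho=-\infty$ gives $g_\phi=O(r^{L+3})$. Then $\bar\theta E=O(r^{L+6})$. So the Taylor terms of $E$ of degree less than $L+6$ are pure powers of $z$. These vanish because $E(z,0)=0$. By induction, $E$ and $g_\phi$ are $O(r^L)$ for every $L$.

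*$E$ vanishes.* We use a standard Carleman argument. For $L\in\mathbb N+\frac12$, put
$$\|u\|^2=\iint|u|^2e^{-2L\rho}\,d\rho\,d\phi .$$
Fix $\rho_1$ with $\{r\le e^{\rho_1}\}\subset D$, and let $\|\cdot\|_1$ be the same norm taken over $\rho<\rho_1$.

Let $u$ be flat at $0$ and compactly supported in $D$. On the $k$-th Fourier mode of $e^{-L\rho}u$, the operator $2\bar\theta$ becomes $\partial_\rho+L-k$, and $|L-k|\ge\frac12$. Hence $\|u\|\le4\|\bar\theta u\|$. Young's convolution inequality also gives $\|g_\phi\|_1\le L^{-1}\|\partial_\rho g_\phi\|_1$.

Take $u=\chi E$, where $\chi$ is a cutoff equal to $1$ for $\rho\le\rho_1$. By (13),
$$\|E\|_1\le C\|g_\phi\|_1+Ce^{-L\rho_1}\le\frac{C'}L\|E\|_1+Ce^{-L\rho_1},$$
with constants independent of $L$. So $e^{L\rho_1}\|E\|_1$ stays bounded as $L\to\infty$. This forces $E=0$ for $\rho<\rho_1$, and then $g_\phi=0$ there.

Thus $z^2c$ and $z^2\kappa$ are independent of $\phi$. The frames of $F(z)$ and $F(e^{it}z)$ therefore satisfy the same system (2). So they differ by a constant Lorentz transformation $\mathcal R_t$. Evaluating at $0$ shows that $\mathcal R_t$ fixes $F(0)$, $F^*(0)$ and all $\xi_j(0)$, and multiplies $F_z(0)$ by $e^{it}$. This is the required rotation. ∎

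### (b) Realization

We use the following standard fact [BDPP, BS]. Let $f_1$ be a $\lambda_*$-Darboux transform of $(f_0,Q)$, with $f_1\ne f_0$ everywhere. For $\lambda\ne\lambda_*$, the connections $d+\lambda\omega$ of $(f_0,Q)$ and $(f_1,Q)$ are gauge equivalent. The gauge acts by $1-\lambda/\lambda_*$ on the line $f_1$, by its inverse on the line $f_0$, and trivially on their orthogonal complement. In particular, if $f_1$ is closed, the two monodromies are conjugate.

Fix $\Sigma\subset\{2,3,\dots\}$.

**Step 1: a planar example.** Put $p_1=0$. We choose real $p_m$ with $|p_m|\le\frac14$ recursively, so that $\Delta_m=0$ for $m\in\Sigma\cup\{3\}$ and $\Delta_m=\frac18$ otherwise.

To see that this is possible, put $\sigma=\sum_{0<j<m}|b_j|$. Since $j(m-j)\ge m-1$, (1) gives $\sigma\le(1+\sigma)/4$, so $\sigma\le\frac13$. Hence $|\Delta_m-p_m|\le\frac1{12}$. The required $p_m$ then satisfies $|p_m|\le\frac18+\frac1{12}<\frac14$.

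The series $2\sum_{j\ge2}p_jz^{j-2}$ converges near $0$. So it is the Schwarzian derivative $\operatorname{Sch}(G)$ of a holomorphic germ $G=z+O(z^2)$. The surface $f_0=(G,0)$ in $\mathbb C\times\mathbb R$ has $c=\operatorname{Sch}(G)$ and $\kappa=0$. With $Q=dz^2/z^2$, Theorem B gives $\Sigma(f_0,Q)=\Sigma\cup\{3\}$.

**Step 2: a Darboux transform with an isolated umbilic.** The surface constructed now is a smooth Bryant end in the sense of [BP].

Use $G$ as the coordinate, and call it $z$ again. Then $c=0$ and $q=z^{-2}+O(z^{-1})$. Take $\lambda=\lambda_3=-4$. The monodromy is trivial, so $\Delta_3=0$ in this coordinate too. Hence $\eta''=2q\eta$ has meromorphic solutions $\eta_1=z^{-1}+\cdots$ and $\eta_2=z^2+\cdots$. Their Wronskian is $3$.

Put $y=|\eta_1|^2+|\eta_2|^2$. By (6) and (7),
$$Y=(y,\ \theta y,\ \bar\theta y,\ \theta\bar\theta y,\ 6r^2)$$
defines a single-valued real null parallel section. By (8), the corresponding Darboux transform is
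$$f_1=\Big(z-\frac{y_{\bar z}}{y_{z\bar z}},\ -\frac3{y_{z\bar z}}\Big)=\big(2z+O(r^2),\ -3r^4+O(r^5)\big).$$
Dividing numerators and denominators by $|\eta_1'|^2$ shows that $f_1$ is real-analytic at $0$. Its Euclidean Hopf differential is $-6\bar z^2+O(r^3)$, so $0$ is an isolated umbilic. By the gauge equivalence, $\Sigma(f_1,Q)$ agrees with $\Sigma$ except possibly at $m=3$.

**Step 3: the value $m=3$.** Setting $\bar z=0$ in the first coordinate of $f_1$ gives $H=z-\eta_1/\eta_1'$. Let $c_1$ be the Schwarzian of $f_1$. By Lemma 1 and (2), $H$ is a quotient of two solutions of $\eta''+\frac12c_1(z,0)\eta=0$. Hence $c_1(z,0)=\operatorname{Sch}(H)$.

Let $\gamma$ be a possibly multivalued primitive of $q\eta_1^2$. Put $v=\gamma''/\gamma'$ and $u=-\eta_1''/\eta_1'$. From $H'=2q\eta_1^2/\eta_1'^2$ we get $H''/H'=v+2u$. Differentiating $u=-2q\eta_1/\eta_1'$ gives $u'=uv+u^2+2q$. Therefore
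$$\operatorname{Sch}(H)-4q=\operatorname{Sch}(\gamma).$$

So the equation defining $\Delta_3$ for $f_1$ has the solutions $(\gamma')^{-1/2}$ and $\gamma\,(\gamma')^{-1/2}$. It has no logarithmic solution exactly when $\operatorname{Res}_0(q\eta_1^2)=0$.

Replacing $\eta_1$ by $\eta_1+t\eta_2$ in Step 2 adds $2t$ to this residue. Choose $t\in\mathbb C$ so that the residue vanishes if $3\in\Sigma$ and is nonzero otherwise. Then $\Sigma(f_1,Q)=\Sigma$. ∎
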